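\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\DeclareMathOperator{\E}{{\mathbb{E}}}
\renewcommand{\Re}{{\mathfrak{Re}}}
\renewcommand{\O}{{\mathcal{O}}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\dd}{{\mathrm{d}}}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of Hughes's formula]{A short proof of Hughes's formula for discrete moments of characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hughes found the asymptotics of the $2k$-th moment of the characteristic polynomial of a Haar unitary matrix at a prescribed distance from an eigenangle. We give a short proof, by writing the moment as a Wronskian built from one Gegenbauer polynomial and then comparing two differential equations. The argument covers all complex $k$ with $\Re(k)>-1/2$, and its error term is uniform in the distance.
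\end{abstract}

\maketitle

\section{Introduction}

Suppose that the Riemann Hypothesis holds, and let $\gamma_n$ run over the positive ordinates of the zeros of $\zeta(s)$. For general $k$, no asymptotic formula has been proved either for the mean of $|\zeta(\frac12+\ii t)|^{2k}$ over $t$ or for the mean of $|\zeta'(\frac12+\ii\gamma_n)|^{2k}$ over $n$. Both have been predicted by replacing the zeta function with
\begin{equation*}
Z_U(\theta)=\det(I-e^{-\ii\theta}U)=\prod_{n=1}^N\left(1-e^{\ii(\theta_n-\theta)}\right),
\end{equation*}
where $U$ is a Haar distributed $N\times N$ unitary matrix. We write $\E_N$ for the expectation. The eigenangles, listed in random order, have Weyl's density
\begin{equation}\label{eq:weyl}
\frac{1}{N!\,(2\pi)^N}\prod_{1\le m<n\le N}\left|e^{\ii\theta_m}-e^{\ii\theta_n}\right|^2 .
\end{equation}

The prediction for the continuous mean is due to Keating and Snaith~\cite{KS}. It rests on their formula, valid for $\Re(k)>-1/2$,
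\begin{equation}\label{eq:KS}
\begin{aligned}
M_N(2k):=\E_N\left\{|Z_U(0)|^{2k}\right\}&=\prod_{j=1}^N\frac{\Gamma(j)\Gamma(j+2k)}{\Gamma(j+k)^2}\\
&=\frac{G^2(k+1)}{G(2k+1)}N^{k^2}\left(1+\O(N^{-1})\right).
\end{aligned}
\end{equation}
Here $G$ is Barnes's function, which satisfies $G(z+1)=\Gamma(z)G(z)$, and the stated rate holds because the $j$-th factor is $1+k^2/j+\O(j^{-2})$. The prediction for the discrete mean is due to Hughes, Keating and O'Connell~\cite{HKO}. Hughes~\cite{H} joined the two by finding the asymptotics of $\E_N\{|Z_U(\theta_1+2x/N)|^{2k}\}$. His result is theorem~\ref{thm:main} below.

Hughes's proof starts from Kaneko's extension of Selberg's integral. Another route is available, because the moment is proportional to the eigenvalue density of the circular Jacobi ensemble. That density was expressed through Routh--Romanovski polynomials by Witte and Forrester~\cite{WF}, and its scaling limit is the diagonal of the Bessel kernel of Nagao and Slevin~\cite{NS}. For real $k$ and fixed $x$, the corrections to this limit were found by Forrester, Li and Trinh~\cite{FLT} and by Forrester and Shen~\cite{FS}.

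Our aim is a short proof of the whole theorem, with complex $k$ and with $x$ allowed to grow in proportion to $N$. In the next section we show that $\E_N\{|Z_U(\theta_1+2\phi)|^{2k}\}$ is an explicit constant times
\begin{equation*}
v'(\phi)^2+\left((N+k)^2-\frac{k^2}{\sin^2\phi}\right)v(\phi)^2,
\end{equation*}
where $v$ solves a second order equation which, after rescaling, is close to Bessel's. This expression is almost the energy of $v$. The energy varies slowly, and that makes a uniform estimate easy. Besides \eqref{eq:weyl} and \eqref{eq:KS}, the second of which only fixes the constant, we quote nothing but basic properties of Gegenbauer polynomials and Bessel functions. Section~\ref{sect:zeta} recalls the consequence conjectured for the zeta function, and section~\ref{sect:compare} compares the proof with earlier ones and lists the ideas borrowed.

\section{The random matrix calculation}

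Throughout, $k$ is a fixed complex number with $\Re(k)>-1/2$, and $A\in(0,\pi)$ is fixed. Implied constants depend only on $k$ and $A$. Let $j_k(x)=\sqrt{\pi/(2x)}\,J_{k+1/2}(x)$ be the spherical Bessel function, and let $F_k$ be the even function given for $x>0$ by
\begin{equation*}
F_k(2x)=x^2j_k(x)^2+x^2j_{k-1}(x)^2-2kx\,j_k(x)j_{k-1}(x).
\end{equation*}

\begin{theorem}\label{thm:main}
{\bf (Hughes).} Uniformly for $N\ge3$ and $0<|x|\le AN$,
\begin{multline*}
\E_N\left\{\left|Z_U\left(\theta_1+\frac{2x}{N}\right)\right|^{2k}\right\}\\
=\frac{G^2(k+1)}{G(2k+1)}N^{k^2}\left(F_k(2x)+\O\left(\frac{\min(1,|x|)^{2\Re(k)}}{N}\right)\right).
\end{multline*}
\end{theorem}

In~\cite{H} the error is written $\O(N^{k^2-1})$. The theorem gives this uniformly in $x$ when $\Re(k)\ge0$, and uniformly for $x$ bounded away from $0$ when $\Re(k)<0$. The remark after the proof shows that this last restriction is unavoidable. At $x=0$ the statement is trivial if $\Re(k)>0$ or $k=0$, and otherwise the moment is undefined.

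We shall use the Gegenbauer polynomial of degree $N-1$ and index $k+1$, normalised so that $P(1)=1$:
\begin{equation}\label{eq:P}
P(\cos\phi)=\sum_{m\ge0}\sin^{2m}(\phi/2)\prod_{j=1}^m\frac{(j-N)(N+2k+j)}{j\,(j+k+\frac12)} .
\end{equation}
It has the following properties~\cite[\S4.7]{Sz}.
\begin{itemize}
\item[(a)] $P(-t)=(-1)^{N-1}P(t)$.
\item[(b)] $\int_0^\pi P(\cos\phi)R(\cos\phi)\sin^{2k+2}\phi\,\dd\phi=0$ for every polynomial $R$ of degree less than $N-1$.
\item[(c)] On $(0,\pi)$ the function $v(\phi):=P(\cos\phi)\sin^{k+1}\phi$ satisfies
\begin{equation*}
v''+\left((N+k)^2-\frac{k(k+1)}{\sin^2\phi}\right)v=0 .
\end{equation*}
\end{itemize}
These identities are usually stated for real $k$. Each is analytic in $k$, so they hold for $\Re(k)>-1/2$.

\medskip
\noindent\textbf{Proof of theorem~\ref{thm:main}.}
The density \eqref{eq:weyl} is invariant under reflection, so we may take $x>0$. Put $h=1/N$, and
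\begin{equation*}
s_h(x)=\frac{\sin hx}{h},\qquad y_h(x)=N^{k+1}v(x/N).
\end{equation*}
Then \eqref{eq:P} and (c) become
\begin{gather}
y_h(x)=s_h(x)^{k+1}\sum_{m\ge0}s_h(x/2)^{2m}\prod_{j=1}^m\frac{(jh-1)(1+(2k+j)h)}{j\,(j+k+\frac12)},\label{eq:series}\\
y_h''+Q_hy_h=0,\qquad Q_h:=(1+kh)^2-\frac{k(k+1)}{s_h^2}.\label{eq:ode}
\end{gather}
The exact formula proved in theorem~\ref{thm:exact} below reads
\begin{equation}\label{eq:scaled}
\E_N\left\{\left|Z_U\left(\theta_1+\frac{2x}{N}\right)\right|^{2k}\right\}=\frac{4^kM_{N-1}(2k+2)}{(2k+1)N^{2k+1}}\,W_h(x),
\end{equation}
where
\begin{equation*}
W_h:=H_h+\frac{k\,y_h^2}{s_h^2},\qquad H_h:=(y_h')^2+Q_hy_h^2 .
\end{equation*}

We also use these definitions at $h=0$, with $s_0(x)=x$. There \eqref{eq:series} is the power series of a Bessel function:
\begin{equation*}
y_0(x)=c_k\,xj_k(x),\qquad c_k=\frac{\Gamma(2k+2)}{2^k\,\Gamma(k+1)} .
\end{equation*}
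Bessel's equation shows that \eqref{eq:ode} still holds, and the recurrence $(xj_k)'=xj_{k-1}-kj_k$ gives $W_0(x)=c_k^2F_k(2x)$. Moreover, by \eqref{eq:KS} and $G(z+1)=\Gamma(z)G(z)$,
\begin{equation}\label{eq:const}
\frac{4^kM_{N-1}(2k+2)}{(2k+1)N^{2k+1}}\,c_k^2=\frac{G^2(k+1)}{G(2k+1)}N^{k^2}\left(1+\O(h)\right).
\end{equation}
It therefore suffices to prove that, for $0<x\le A/h$,
\begin{equation}\label{eq:goal}
W_0(x)=\O\left(\min(1,x)^{2\Re(k)}\right),\quad W_h(x)-W_0(x)=\O\left(h\min(1,x)^{2\Re(k)}\right).
\end{equation}

\emph{The range $0<x\le1$.} Let $x$ and $h$ be complex for the moment, with $|x|<2$ and $|h|<\frac12$. The $m$-th term of the sum in \eqref{eq:series} is the preceding term multiplied by $\sin^2(hx/2)+\O(1/m)$, and $|\sin(hx/2)|\le\sinh\frac12<1$. So the sum converges uniformly. Also $s_h(x)/x$ is holomorphic and has no zeros in this domain. Hence $x^{-k-1}y_h(x)$ extends to a holomorphic function of $(x,h)$, and therefore so do $x^{-k}y_h'(x)$ and $x^{-2k}W_h(x)$. These functions are bounded, and Lipschitz in $h$, for $0\le x\le1$ and $0\le h\le\frac13$. This proves \eqref{eq:goal} for $x\le1$, and also gives
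\begin{equation}\label{eq:initial}
y_h(1)-y_0(1)=\O(h),\qquad y_h'(1)-y_0'(1)=\O(h).
\end{equation}

\emph{The range $1\le x\le A/h$.} We have $s_h(x)^{-2}-x^{-2}=h^2g(hx)$, where $g(t)=\sin^{-2}t-t^{-2}$ is smooth on $[0,A]$. Thus
\begin{equation*}
Q_h-Q_0=\O(h),\quad Q_h'-Q_0'=\O(h^3),\quad Q_0-1=\O(x^{-2}),\quad Q_0'=\O(x^{-3}).
\end{equation*}
In particular $\int_1^{A/h}|1-Q|=\O(1)$ for both $Q=Q_0$ and $Q=Q_h$.

Suppose that $f''+Qf=r$ for one of these $Q$, and let $\|f\|=(|f|^2+|f'|^2)^{1/2}$. Solutions of $f''+f=0$ keep $\|f\|$ constant, so variation of constants gives
\begin{equation*}
\|f\|(x)\le\|f\|(1)+\int_1^x\bigl(|1-Q|\,\|f\|+|r|\bigr).
\end{equation*}
By Gronwall's inequality, $\|f\|(x)=\O\bigl(\|f\|(1)+\int_1^x|r|\bigr)$.

Taking $f=y_0$, $Q=Q_0$ and $r=0$ shows that $y_0$, $y_0'$ and hence $W_0$ are bounded. Next take $f=y_h-y_0$, $Q=Q_h$ and $r=(Q_0-Q_h)y_0=\O(h)$. With \eqref{eq:initial} this gives $y_h-y_0=\O(hx)$. Since $hx\le A$, we conclude that
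\begin{equation*}
y_h=\O(1),\qquad y_h^2-y_0^2=\O(hx).
\end{equation*}
Now \eqref{eq:ode} implies $H_h'=Q_h'y_h^2$, and so
\begin{equation*}
H_h'-H_0'=(Q_h'-Q_0')\,y_h^2+Q_0'\,(y_h^2-y_0^2)=\O\left(h^3+hx^{-2}\right).
\end{equation*}
By \eqref{eq:initial} we have $H_h(1)-H_0(1)=\O(h)$, so integration gives $H_h-H_0=\O(h)$ on the whole range. Finally,
\begin{equation*}
\frac{y_h^2}{s_h^2}-\frac{y_0^2}{x^2}=h^2g(hx)\,y_h^2+\frac{y_h^2-y_0^2}{x^2}=\O(h).
\end{equation*}
Thus $W_h-W_0=\O(h)$, which completes the proof of \eqref{eq:goal}.
\qed

\medskip
\noindent\textbf{Remark.}
Fix $N$ and let $x\to0^+$. Both $W_h(x)$ and $W_0(x)$ are asymptotic to $(2k+1)x^{2k}$, so the ratio of the moment to its main term tends to the factor $1+\O(h)$ in \eqref{eq:const}. By Stirling's formula and the product in \eqref{eq:KS}, that factor is $1+k(k+1)^2/N+\O(N^{-2})$. If $\Re(k)<0$ and $N$ is large, the difference between the moment and its main term is therefore unbounded near $x=0$. So the factor $\min(1,|x|)^{2\Re(k)}$ cannot be removed.

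\begin{theorem}\label{thm:exact}
For $N\ge2$ and $0<\phi<\pi$, with $v$ as in \textup{(c)},
\begin{multline*}
\E_N\left\{|Z_U(\theta_1+2\phi)|^{2k}\right\}\\
=\frac{4^kM_{N-1}(2k+2)}{(2k+1)N}\left(v'(\phi)^2+\left((N+k)^2-\frac{k^2}{\sin^2\phi}\right)v(\phi)^2\right).
\end{multline*}
\end{theorem}

\noindent\textbf{Proof.}
Write $w(\phi)=\sin^{2k}\phi$. By the reflection and rotation invariance of \eqref{eq:weyl}, we may replace $\theta_1+2\phi$ by $\theta_1-2\phi$ and then fix $\theta_1=2\phi$. Separating the factors which contain $\theta_1$ gives
\begin{equation}\label{eq:reduce}
\E_N\left\{|Z_U(\theta_1+2\phi)|^{2k}\right\}=\frac{4^k}{N}\,w(\phi)I(\phi),
\end{equation}
where $I(\phi):=\E_{N-1}\{|Z_U(0)|^{2k}|Z_U(2\phi)|^2\}$. Note that $I(0)=M_{N-1}(2k+2)$. Call the remaining eigenangles $2\phi_1,\dots,2\phi_{N-1}$, and put $\Delta(\phi_1,\dots,\phi_n)=\prod_{i<j}\sin(\phi_j-\phi_i)$. Then $I(\phi)$ is a constant multiple of
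\begin{equation}\label{eq:I}
\int_{[0,\pi]^{N-1}}\Delta(\phi_1,\dots,\phi_{N-1})^2\prod_{j=1}^{N-1}\sin^2(\phi-\phi_j)\,w(\phi_j)\,\dd\phi_j .
\end{equation}

Let $T_n$ be the span of the $n+1$ functions $e^{\ii m\phi}$ with $m=-n,-n+2,\dots,n$. It is closed under differentiation. By Vandermonde's identity, $\Delta(\phi_1,\dots,\phi_{n+1})$ is a constant multiple of $\det[f_i(\phi_j)]$ for any basis $f_1,\dots,f_{n+1}$ of $T_n$.

By (a), the two functions
\begin{equation*}
q(\phi)=P(\cos\phi)\sin\phi,\qquad p(\phi)=q'(\phi)+2kP(\cos\phi)\cos\phi
\end{equation*}
belong to $T_N$. They are linearly independent, since $q(0)=0$, $q'(0)=1$ and $p(0)=2k+1\ne0$. We claim that
\begin{equation}\label{eq:orth}
\int_0^\pi qfw\,\dd\phi=\int_0^\pi pfw\,\dd\phi=0\qquad\text{for all }f\in T_{N-2}.
\end{equation}
The space $T_{N-2}$ is spanned by $\cos m\phi$ and $\sin m\phi$ with $0\le m\le N-2$ and $m\equiv N\pmod 2$. If $f=\cos m\phi$, then $qfw$ is odd about $\pi/2$ by (a). If $f=\sin m\phi$, then $f=R(\cos\phi)\sin\phi$ with $\deg R<m$, and (b) applies. This proves the claim for $q$. For $p$, observe that $wp=(wq)'$, and that $wq$ vanishes at $0$ and $\pi$ because $\Re(2k+1)>0$. Integration by parts gives $\int pfw=-\int qf'w=0$.

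Now complete $p,q$ to a basis of $T_N$ in any way, and consider
\begin{equation}\label{eq:two}
\int_{[0,\pi]^{N-1}}\Delta(\phi_1,\dots,\phi_{N-1})\,\Delta(\phi_1,\dots,\phi_{N-1},\phi,\psi)\prod_{j=1}^{N-1}w(\phi_j)\,\dd\phi_j .
\end{equation}
Write the second $\Delta$ as a determinant in this basis, and expand it over permutations. The first $\Delta$ lies in $T_{N-2}$ as a function of each $\phi_j$. So by \eqref{eq:orth}, every term in which $p$ or $q$ is evaluated at some $\phi_j$ integrates to zero. The other terms contribute a constant multiple of $p(\phi)q(\psi)-q(\phi)p(\psi)$.

Dividing \eqref{eq:two} by $\sin(\psi-\phi)$ and letting $\psi\to\phi$ gives \eqref{eq:I}. Hence $I$ is a constant multiple of the Wronskian $pq'-p'q$. Comparing values at $\phi=0$, we find
\begin{equation}\label{eq:wronskian}
I=\frac{M_{N-1}(2k+2)}{2k+1}\,(pq'-p'q).
\end{equation}
Finally, $w\,(pq'-p'q)$ is the Wronskian of $p\sin^k\phi=v'+kv\cot\phi$ and $q\sin^k\phi=v$. By (c), it equals
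\begin{equation*}
(v')^2-vv''+\frac{kv^2}{\sin^2\phi}=(v')^2+\left((N+k)^2-\frac{k^2}{\sin^2\phi}\right)v^2 .
\end{equation*}
Together with \eqref{eq:reduce} and \eqref{eq:wronskian}, this proves the theorem.
\qed

\section{Relation to the zeta function}\label{sect:zeta}

Let $N(T)$ count the ordinates $\gamma_n\le T$, let $L=\frac1{2\pi}\log\frac{T}{2\pi}$, and let
\begin{equation*}
a(k)=\prod_{p\ \mathrm{prime}}\left(1-\frac1p\right)^{k^2}\sum_{m\ge0}\binom{m+k-1}{m}^2p^{-m}.
\end{equation*}
Taking $N=2\pi L$ and $x=\pi\alpha$ in theorem~\ref{thm:main} led Hughes to the following prediction, on which we make no new claim.

\begin{conj}\label{conj:H}
{\bf (Hughes~\cite{H}).} As $T\to\infty$, uniformly for $|\alpha|\le L$,
\begin{equation*}
\frac1{N(T)}\sum_{\gamma_n\le T}\left|\zeta\left(\tfrac12+\ii\gamma_n+\ii\alpha/L\right)\right|^{2k}\sim\frac{G^2(k+1)}{G(2k+1)}\,a(k)F_k(2\pi\alpha)\,(2\pi L)^{k^2}.
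\end{equation*}
\end{conj}

Uniformity in $\alpha$ is what allows this conjecture to connect the predictions of~\cite{HKO} and~\cite{KS}. The corresponding matrix range is $|x|\le N/2$, and theorem~\ref{thm:main} covers all of it. In particular it shows how quickly the discrete moment approaches the continuous one.

\begin{cor}
Uniformly for $1\le x\le AN$,
\begin{equation*}
\E_N\left\{\left|Z_U\left(\theta_1+\frac{2x}{N}\right)\right|^{2k}\right\}=M_N(2k)\left(1+\O\left(\frac1{x^2}+\frac1N\right)\right).
\end{equation*}
\end{cor}

\noindent\textbf{Proof.}
The standard estimate $xj_\nu(x)=\sin(x-\nu\pi/2)+\O(1/x)$, used for $\nu=k$ and $\nu=k-1$, shows that $F_k(2x)\to1$ as $x\to\infty$. Since $c_k^2F_k(2x)=H_0(x)+\O(x^{-2})$ and $H_0'=Q_0'y_0^2=\O(x^{-3})$, it follows that $F_k(2x)=1+\O(x^{-2})$. Now apply theorem~\ref{thm:main} and \eqref{eq:KS}.
\qed

\subsection{Comparison with earlier proofs}\label{sect:compare}

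The elementary reduction \eqref{eq:reduce} is also the first step in~\cite{H}. There $I(\phi)$ is evaluated for integer $k$ by a constant term identity and Kaneko's integral, and the result is extended to other $k$ by Carlson's theorem. Two hypergeometric transformations and a Wilf--Zeilberger pair then identify the limits of its Taylor coefficients. Values of $x$ proportional to $N$ are treated separately, by Basor's theorem on Toeplitz determinants. None of these tools is needed above.

The closest earlier work is the orthogonal polynomial approach of~\cite{WF,FLT}. It projects the circle onto the line, takes the family of Routh--Romanovski polynomials with their norms, and sums the kernel by the Christoffel--Darboux formula. The asymptotics come from transforming the hypergeometric polynomials, expanding them in confluent functions, and converting these to Bessel functions. For positive $k$, theorem~\ref{thm:exact} is another form of the finite-$N$ density obtained in that way, and we do not claim it as a new evaluation. The simplification is that two functions suffice. No family of polynomials and no norms enter, and the orthogonality of $p$ follows from that of $q$ by one integration by parts. Positivity of the weight is never used, so complex $k$ needs no further work.

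The expansions of~\cite{FLT,FS} go to higher order than theorem~\ref{thm:main}, but they concern fixed $x$. Asymptotics which are uniform as two singularities merge were obtained, for much more general Toeplitz determinants than $I(\phi)$, by Claeys and Krasovsky~\cite{CK}. They use a Riemann--Hilbert analysis and a Painlev\'e~V transcendent. Here uniformity comes from the identity $H_h'=Q_h'y_h^2$: the functions $y_h$ and $y_0$ may drift apart by $\O(hx)$, but the drift enters the energy only with the weight $x^{-3}$.

The individual devices are classical. Absorbing characteristic polynomials into a larger Vandermonde determinant goes back to Heine and Christoffel~\cite[\S\S2.2, 2.5]{Sz}, and was applied to random matrices by Br\'ezin and Hikami~\cite{BH}. Treating an even weight on the circle by polynomials on $[-1,1]$ is due to Szeg\H{o}~\cite[\S11.5]{Sz}. The comparison of $y_h$ with $y_0$ is a crude form of the Liouville--Stekloff proof of Hilb's formula~\cite[Chapter~VIII]{Sz}, and energy functions like $H_h$ are familiar from Sonin's method~\cite[\S7.31]{Sz}.

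\end{document}
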